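\documentclass{amsart}

\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}
\renewcommand{\labelenumi}{\textup{(\alph{enumi})}}

\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bLam}{\mathbf{\Lambda}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\ro}{\mathrm{o}}

\title[A Short Proof of an MSO 0--1 Law]
{A Short Proof of the Monadic Second-Order 0--1 Law for Classes of Forests of Radius 1}
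\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
Let $\cT$ be a nonempty monadic second-order class of finite trees, and let
$\cF$ consist of the forests with all components in $\cT$. Bell, Burris and
Yeats proved that three conditions are equivalent: $\cF$ has an unlabelled
monadic second-order 0--1 law; the generating function of $\cF$ has radius of
convergence $1$; that of $\cT$ has radius of convergence $\ge 1$.

We give a short proof from first principles. It rests on the one-sided
inequality $a(n)\le C\,a(n-h)$, with $C$ independent of the shift $h$. This
inequality is weak enough to pass through an induction on the number of types
of subtrees, and strong enough to give the 0--1 law by a double count of
divisors. No Tauberian theorem is needed.
\end{abstract}

\maketitle

\section{Introduction}

Compton (\cite{Compton1987}, \cite{Compton1989}) discovered that, for many
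classes of finite structures, the counting function alone decides whether a
monadic second-order (MSO) 0--1 law holds. His setting is that of
\emph{adequate} classes, in which a structure is a member exactly when all of
its components are. For unlabelled forests his criterion reads as follows.

\begin{theorem}[Compton]\label{compton}
Let $\cF$ be an adequate class of forests with $f(n)$ members of size $n$, and
let $d=\gcd\{n: f(n)>0\}$. An MSO 0--1 law holds for $\cF$ precisely when
\begin{equation}\label{ratio}
	f(nd-d)/f(nd)\ \to\ 1\qquad\text{as } n\to\infty .
\end{equation}
\end{theorem}

One would like to read \eqref{ratio} off from the number $p(n)$ of components
of size $n$. Bell \cite{Bell2002} showed that it holds when $p(n)$ is
polynomially bounded, and Bell and Burris \cite{BeBu2003} showed that it holds
when $p(n)$ itself satisfies \eqref{ratio}. For MSO-classes of forests, Bell,
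Burris and Yeats \cite[Theorem 5.1]{BBY} found the complete
answer:\footnote{Statements of \cite{BBY} are numbered as in the arXiv version.}
\emph{an adequate MSO-class of forests has an MSO 0--1 law iff it has radius
$1$ iff its class of trees has radius $\ge 1$.}

Their proof, the only one we know of, first solves a system of equations for
the trees by analyzing the strong components of its dependency digraph. It then
follows ratio limits on residue classes through the solution. That stage calls
on Schur's Tauberian theorem, a variant of it from \cite{BeBu2003}, a lemma
from \cite{BeBu2004}, a product theorem for ratio limits, and two further
asymptotic results from \cite{density}.

This paper proves the same theorem without these tools, and without assuming
Theorem \ref{compton}. The main change is that we never seek a ratio limit for
the trees. We ask only that their counting function be \emph{tame}, a one-sided
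condition that ignores bounded factors (Definition \ref{tame def}). There are
three steps. Section \ref{trees sec} removes the types of subtrees one at a
time, which makes the dependency digraph unnecessary. Section \ref{tame sec}
shows that, over a tame class of trees, almost every forest has any prescribed
summand. Section \ref{main sec} combines the two.

Several ideas are borrowed. Modules, and the fact that subexponential growth
makes all loops powers of a single one, come from \cite[\S 3.4 and Lemma
3.2]{BBY}; commuting loops are also familiar from the growth theory of formal
languages (see \cite{BrGi}). Induction on a set of permitted states is the
device of McNaughton and Yamada \cite{McYa}, and Lemma \ref{base lem} is a
restricted form of Compton's equations (see \cite{Woods1997}). The logarithmic
derivative, the factor $1-x^h$, and the separation of large from small divisors
all occur in \cite[Lemma 4.9 and Proposition 4.12]{BBY}, which builds on
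\cite{BeBu2003}. The passage between summands and 0--1 laws is Compton's. What
is added here is the use of tameness, the direct proof of Proposition
\ref{summand prop} that it permits, and the shorter induction.

\section{Preliminaries}

A \emph{forest} is a finite poset in which the nodes above any given node form
a chain, and a \emph{tree} is a forest with a greatest node, its root.
Isomorphic forests are identified, and the empty forest is allowed in
constructions. We write $|F|$ for the number of nodes of $F$, $F+G$ for the
disjoint union, $m\cdot F$ for the sum of $m$ copies of $F$, and $\bullet/F$
for $F$ with a new root placed on top. Every forest is uniquely a sum of trees,
its \emph{components}. A \emph{subtree} of $T$ always means a tree
$T[\nu]=\{\mu:\mu\le\nu\}$, where $\nu$ is a node of $T$.

A class $\cA$ of forests has $a(n)$ members of size $n$ and generating function
$\bA(x)=\sum a(n)x^n$, and similarly for other letters. Its \emph{radius} is
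the radius of convergence of $\bA(x)$. Coefficients with negative index are
$0$. For nonnegative sequences, $u(n)=\ro(v(n))$ means that for each
$\varepsilon>0$ one has $u(n)\le\varepsilon v(n)$ for all large $n$.

For a class $\cP$ of trees, $m\cP$ and $(\ge m)\cP$ are the classes of forests
with exactly $m$, respectively at least $m$, components, all lying in $\cP$.
The adequate classes are the classes $\cF=(\ge1)\cT$ with $\cT$ nonempty. Such
a class has an \emph{MSO 0--1 law} if, for each MSO-sentence, the proportion of
its members of size $n$ that satisfy the sentence tends to $0$ or to $1$. Here
$n\to\infty$ through the values with $f(n)>0$. Apart from finitely many
exceptions, these are the multiples of $d$.

If $H\in\cA=(\ge0)\cP$ has size $h$, then $F\mapsto F+H$ is injective. Hence
\begin{equation}\label{summand}
	a(n-h)\ =\ \#\{F\in\cA: |F|=n,\ H\text{ is a summand of }F\}\ \le\ a(n).
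\end{equation}

From logic we need only the following standard fact, which is proved in the
Appendix.

\begin{lemma}\label{comp lem}
For each MSO-sentence $\varphi$ there are an integer $N\ge1$ and an equivalence
relation $\equiv$ on forests, with finitely many classes, such that:
\begin{enumerate}
\item equivalent forests agree on $\varphi$;
\item $F\equiv F'$ implies $F+G\equiv F'+G$ and $\bullet/F\equiv\bullet/F'$;
\item $N\cdot T\equiv(N+1)\cdot T$ for every tree $T$.
\end{enumerate}
\end{lemma}

The $\equiv$-class of a tree is called its \emph{type}.

\section{Removing One Type at a Time}\label{trees sec}

Throughout this section, $\equiv$ and $N$ are fixed as in Lemma \ref{comp lem}.

\subsection{Modules}

A \emph{module} is a finite word $M=(F_1,\ldots,F_\ell)$ whose letters are
forests. Its size is $|M|=\sum_j(|F_j|+1)$, and it is stacked on a tree $S$ by
the rule
$$
	M\circ S\ :=\ \bullet\big/\big(F_1+\bullet\big/(F_2+\cdots+
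	\bullet/(F_\ell+S)\cdots)\big).
$$
The empty word acts as the identity, and concatenation satisfies
$(LM)\circ S=L\circ(M\circ S)$. Since every letter adds to the size, a module
has at most one prefix, and at most one suffix, of each size. We use three
facts.
\begin{itemize}
\item[(M1)] The map $S\mapsto M\circ S$ adds $|M|$ to the size and is
injective. (Delete the root, cancel $F_1$, and repeat.)
\item[(M2)] If $S\equiv S'$ then $M\circ S\equiv M\circ S'$, by Lemma
\ref{comp lem}(b).
\item[(M3)] Each node $\nu$ of a tree $T$ gives a factorization
$T=M\circ T[\nu]$, where $M$ lists the forests that hang off the path from the
root to $\nu$. Every factorization $T=M\circ S$ arises in this way, so $T$ has
at most $|T|$ of them.
\end{itemize}

\subsection{The Classes $\cU_i^X$ and $\cB_i^X$}

Let $X$ be a set of types and let $i\in X$. Define
\begin{align*}
	\cU_i^X\ &:=\ \{\text{trees of type $i$ all of whose subtrees have types in $X$}\},\\
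	\cB_i^X\ &:=\ \{T\in\cU_i^X:\text{ no proper subtree of $T$ has type $i$}\}.
\end{align*}
The next lemma expresses $\cU_i^X$ in terms of $\cB_i^X$. The one after it
expresses $\cB_i^X$ in terms of classes that use fewer types.

\begin{lemma}\label{loop lem}
If $\cU_i^X$ has radius $\ge1$, then $\bU_i^X(x)$ equals $\bB_i^X(x)$, or
equals $\bB_i^X(x)/(1-x^m)$ for some $m\ge1$.
\end{lemma}

\begin{proof}
Drop the indices. Call a module $L$ a \emph{loop} if $L\circ S\in\cU$ for some
$S\in\cU$. In that case $L\circ S'\in\cU$ for every $S'\in\cU$. Indeed, by
(M2), replacing $S$ with $S'$ does not change the type of the subtree at any
node outside $S$. In particular, a concatenation of loops is a loop.

\emph{There is at most one loop of each size.} Two different loops of size $m$
would give, by concatenation, $2^k$ different loops of size $km$. Stack these
on a fixed $S\in\cU$. By (M3),
$$
	u(km+|S|)\ \ge\ \frac{2^k}{km+|S|}\qquad\text{for all }k,
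$$
which is impossible when the radius is $\ge1$.

Every $T\in\cU$ has the form $L\circ S$ with $L$ a loop and $S\in\cB$: take for
$S$ a smallest subtree of type $i$. So $\cU=\cB$ if there is no nonempty loop.

Otherwise let $M$ be the nonempty loop of least size, and let $L$ be any
nonempty loop. The loops $LM$ and $ML$ have the same size, so they are equal.
Thus $M$ and $L$ are suffixes of one word, and $L=L'M$ for some module $L'$.
For $S\in\cU$, both $M\circ S$ and $L'\circ(M\circ S)$ lie in $\cU$, so $L'$ is
a loop. By induction on size, every loop is a power of $M$. Therefore
$$
	\cU\ =\ \bigcup_{k\ge0}M^k\circ\cB .
$$
This union is disjoint. For if $M^k\circ S=M^\ell\circ S'$ with $k<\ell$ and
$S,S'\in\cB$, then $S=M^{\ell-k}\circ S'$ by (M1), and $S$ has a proper subtree
of type $i$. Now (M1) gives $\bU(x)=\bB(x)/(1-x^{|M|})$.
\end{proof}

\begin{lemma}\label{base lem}
Let $Y=X\smallsetminus\{i\}$. Then $\bB_i^X(x)$ is a finite sum of products
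$$
	x\cdot\prod_{j\in Y}\big[\gamma_j\,\cU_j^Y\big](x),
	\qquad \gamma_j\in\{0,1,\ldots,N-1,(\ge N)\},
$$
where $[\,\cdot\,](x)$ denotes the generating function of a class.
\end{lemma}

\begin{proof}
A tree $\bullet/F$ lies in $\cB_i^X$ iff it has type $i$ and each component of
$F$ lies in one of the pairwise disjoint classes $\cU_j^Y$, $j\in Y$. Let $n_j$
be the number of components of type $j$. By Lemma \ref{comp lem}(b),(c), the
type of $\bullet/F$ depends only on the numbers $\min(n_j,N)$. So $\cB_i^X$ is
a finite disjoint union of classes $\bullet\big/\sum_{j\in Y}\gamma_j\,\cU_j^Y$,
and these have the stated generating functions.
\end{proof}

\section{Tame Power Series}\label{tame sec}

\subsection{Definition and Basic Properties}

\begin{definition}\label{tame def}
A power series $\bA(x)$ with nonnegative coefficients is \emph{tame} if there
is a positive integer $C$ such that, for each positive multiple $h$ of $C$,
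$$
	a(n)\ \le\ C\,a(n-h)\qquad\text{for all sufficiently large }n.
$$
We call $C$ a \emph{witness}. A class is tame if its generating function is.
\end{definition}

How large $n$ must be may depend on $h$, but $C$ may not. Any positive multiple
of a witness is a witness, so two tame series have a common one.

\begin{lemma}\label{closure lem}
\mbox{}
\begin{enumerate}
\item Polynomials with nonnegative coefficients are tame, and so is $1/(1-x^m)$
for $m\ge1$.
\item The sum and the product of two tame series are tame.
\item If $\bA(x)$ is tame, $c$ is a positive integer, and
$b(n)\le a(n)\le c\,b(n)$ for all $n$, with $b(n)\ge 0$, then $\bB(x)$ is tame.
\end{enumerate}
\end{lemma}

\begin{proof}
In (a), take the witnesses $1$ and $m$. In (b), let $C$ be a common witness for
$\bA(x)$ and $\bB(x)$. It is clearly a witness for the sum. Fix a positive
multiple $h$ of $C$. If $k+\ell$ is large then one of $k,\ell$ is large, so
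$$
	a(k)b(\ell)\ \le\ C\,a(k-h)b(\ell)+C\,a(k)b(\ell-h).
$$
Summing over $k+\ell=n$ shows that $2C$ is a witness for the product. In (c),
if $C$ is a witness for $\bA(x)$ then $cC$ is one for $\bB(x)$.
\end{proof}

\subsection{A Divisor Sum}

\begin{lemma}\label{divisor lem}
Let $\bP(x)$ be tame with witness $C$, and let $h$ be a positive multiple of
$C$. With $k$ and $r$ ranging over the positive integers, put
$$
	\lambda(n)\ :=\ \sum_{kr=n}k\,p(k),\qquad
	\sigma(n)\ :=\ \lambda(n)+\lambda(n-h)+\lambda(n-2h)+\cdots .
$$
Then $\lambda(n)=\ro(\sigma(n))$.
\end{lemma}

\begin{proof}
Give the pair $(k,r)$ the weight $k\,p(k)$. Then $\sigma(n)$ is the total
weight of the pairs whose product is one of $n,\ n-h,\ n-2h,\ldots$.

Fix a positive integer $J$. Choose $K\ge2Jh$ so that $p(k)\le C\,p(k-jh)$
whenever $k>K$ and $1\le j\le J$. Let $n>K^2$. For $kr=n$ and $1\le j\le J$,
define
$$
	(k,r,j)\ \longmapsto\
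	\begin{cases}
	(k-jh,\ r)&\text{if }k>K,\\
	(k,\ r-jh)&\text{if }k\le K\text{ (and hence $r>K$).}
	\end{cases}
$$
The image is a pair counted by $\sigma(n)$. Its weight is at least
$k\,p(k)/(2C)$, because $k-jh\ge k/2$ in the first case, and the weight is
unchanged in the second. Each of the two rules is injective: the coordinate
left alone determines $(k,r)$, and the other coordinate then determines $j$. So
no pair is obtained more than twice, and
$$
	J\,\lambda(n)\ \le\ 4C\,\sigma(n)\qquad\text{for }n>K^2 .
$$
As $J$ is arbitrary and $C$ is fixed, the lemma follows.
\end{proof}

\subsection{Multisets}

\begin{proposition}\label{summand prop}
Let $\cP$ be a tame class of trees, let $\cA=(\ge0)\cP$, and let $H\in\cA$ have
size $h\ge1$. Then
$$
	a(n)-a(n-h)\ =\ \ro\big(a(n)\big).
$$
That is, almost all members of $\cA$ have $H$ as a summand.
\end{proposition}

\begin{proof}
By \eqref{summand}, $g(n):=a(n)-a(n-h)$ counts the members of size $n$ that do
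not have $H$ as a summand. Let $C$ be a witness for $\cP$. Replacing $H$ by
$C\cdot H$ cannot decrease $g(n)$, so we may assume that $C$ divides $h$. Take
$\lambda$ and $\sigma$ from Lemma \ref{divisor lem}, and put
$\bLam(x)=\sum\lambda(n)x^n$.

Logarithmic differentiation of $\bA(x)=\prod_{k\ge1}(1-x^k)^{-p(k)}$ gives
$x\bA'=\bLam\bA$. Since $\bG=(1-x^h)\bA$, we obtain
$$
	x\bG'\ =\ \bLam\bG-hx^h\bA,\qquad x\bA'\ =\ \frac{\bLam}{1-x^h}\cdot\bG ,
$$
and hence
\begin{equation}\label{two sums}
	n\,g(n)\ \le\ \sum_{m\ge1}\lambda(m)\,g(n-m),\qquad
	n\,a(n)\ =\ \sum_{m\ge1}\sigma(m)\,g(n-m).
\end{equation}
Given $\varepsilon>0$, Lemma \ref{divisor lem} provides a $K$ with
$\lambda(m)\le\varepsilon\sigma(m)$ for $m>K$. If $\lambda(m)>0$ then $m$ is a
multiple of the size of a tree in $\cP$, hence the size of a member of $\cA$.
For such $m$, \eqref{summand} gives $g(n-m)\le a(n-m)\le a(n)$. Splitting the
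first sum in \eqref{two sums} at $K$, we get
$$
	n\,g(n)\ \le\ a(n)\sum_{m\le K}\lambda(m)\ +\ \varepsilon\,n\,a(n).
$$
Thus $g(n)\le2\varepsilon\,a(n)$ for all large $n$.
\end{proof}

\begin{corollary}\label{multiset cor}
If $\cP$ is a tame class of trees, then $m\cP$ and $(\ge m)\cP$ are tame for
every $m\ge0$.
\end{corollary}

\begin{proof}
The series $\bP(x)^m$ counts each member of $m\cP$ at least once and at most
$m!$ times. So $m\cP$ is tame by Lemma \ref{closure lem}.

Let $\cB=(\ge m)\cP$ and $\cA=(\ge0)\cP$. We may assume that $\cP$ is nonempty,
and choose a nonempty $H\in\cB$, of size $s$. Adding $H$ to members of $\cA$
shows that $a(n-s)\le b(n)$. If $h$ is a positive multiple of $s$, then $h+s$
is the size of a member of $\cA$. For large $n$, Proposition \ref{summand prop}
therefore gives
$$
	b(n)\ \le\ a(n)\ \le\ 2\,a(n-h-s)\ \le\ 2\,b(n-h).
$$
So $2s$ is a witness for $\cB$.
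\end{proof}

\section{The Main Result}\label{main sec}

\begin{proposition}\label{trees tame}
Every MSO-class $\cT$ of trees of radius $\ge1$ is tame.
\end{proposition}

\begin{proof}
Apply Lemma \ref{comp lem} to a sentence defining $\cT$, and let $W$ be the set
of types of subtrees of members of $\cT$. Let $i\in W$. By (M3) and (M2) there
is a module $M$ such that $M\circ S\in\cT$ for every tree $S$ of type $i$. By
(M1), at most $t(n+|M|)$ trees of size $n$ have type $i$. Hence $\cU_i^X$ has
radius $\ge1$ whenever $i\in X\subseteq W$.

These classes are tame, by induction on $|X|$. Indeed, with
$Y=X\smallsetminus\{i\}$, the classes $\cU_j^Y$ for $j\in Y$ are tame by the
induction hypothesis (there are none if $|X|=1$). Then $\cB_i^X$ is tame by
Lemma \ref{base lem}, Corollary \ref{multiset cor} and Lemma \ref{closure lem}.
So $\cU_i^X$ is tame by Lemmas \ref{loop lem} and \ref{closure lem}.

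Finally, $\cT$ is the disjoint union of the finitely many classes $\cU_i^W$ for
which $i$ is the type of a member of $\cT$.
\end{proof}

\begin{theorem}[Bell, Burris and Yeats]\label{main thm}
For an adequate MSO-class of forests $\cF=(\ge1)\cT$, the following are
equivalent:
\begin{enumerate}
\item $\cF$ has an MSO 0--1 law;
\item $\cF$ has radius $1$;
\item $\cT$ has radius $\ge1$.
\end{enumerate}
\end{theorem}

\begin{proof}
(a)$\Rightarrow$(b). Fix $S\in\cT$, of size $s$. Having a component isomorphic
to $S$ is a first-order property, so by \eqref{summand} the ratio $f(n-s)/f(n)$
tends to $0$ or to $1$. A forest of size $n$ can be coded by a string of $2n$
brackets, so $f(n)\le4^n$. This excludes the limit $0$, which would make
$f(ks)$ grow faster than any exponential in $k$. Hence, for each
$\varepsilon>0$, we have $f(n)\le(1+\varepsilon)f(n-s)$ for all large $n$, and
the radius of $\cF$ is $\ge1$. It is $\le1$ because $\cF$ is infinite.

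(b)$\Rightarrow$(c). This follows from $\cT\subseteq\cF$.

(c)$\Rightarrow$(a). The class $\cT$ consists of the members of $\cF$ that have
a greatest node, so it is an MSO-class. By Proposition \ref{trees tame} it is
tame. Let $\varphi$ be any MSO-sentence, and take $\equiv$ and $N$ from Lemma
\ref{comp lem} for this $\varphi$. Choose one member of $\cT$ from each type
that meets $\cT$, and let $H$ be the sum of $N$ copies of each chosen tree. By
Lemma \ref{comp lem}(b),(c) we have $H+T\equiv H$ for every $T\in\cT$. Adding
one component at a time, we see that every member of $\cF$ with $H$ as a
summand is equivalent to $H$. By Proposition \ref{summand prop}, the proportion
of such members tends to $1$. So the proportion satisfying $\varphi$ tends to
$1$ if $H$ satisfies $\varphi$, and to $0$ if it does not.
\end{proof}

\begin{remark}
Under (c), the argument also yields Compton's ratio condition \eqref{ratio}.
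Choose $h$ such that $h$ and $h+d$ are both sizes of members of $\cF$.
Proposition \ref{summand prop} then gives $f(nd-d)\sim f(nd-d-h)\sim f(nd)$.
Likewise, unfolding the class identities in the proofs of Lemmas \ref{loop lem}
and \ref{base lem} gives a recursion-free specification of $\cT$, of the kind
found in \cite{BBY}.
\end{remark}

\begin{remark}
The extension to finitely many unary predicates \cite[Remark 5.2]{BBY} needs
only changes of notation. Regard the nodes as carrying one of $c$ colors. There
is now one operation $\bullet/F$ for each color, a letter of a module records
the color of its root, and the bound $4^n$ becomes $(4c)^n$. In the Appendix
one adds, for each color, an atomic formula saying that $U$ contains a node of
that color.
\end{remark}

\section{Appendix: Monadic Second-Order Types}

For completeness we give the usual back-and-forth proof of Lemma
\ref{comp lem}; compare \cite{Compton1989} and \cite[Chapter 6]{density}.

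MSO logic quantifies over nodes and over sets of nodes. We may use set
variables only, with the atomic formulas $U\subseteq V$, $U\ne\emptyset$, and
``some node of $U$ is strictly below some node of $V$''. Singletons are
definable from these and take the place of nodes.

A \emph{$k$-marked} forest is a forest with a list of $k$ subsets. For
$k$-marked forests, write $F\equiv_0F'$ if they satisfy the same atomic
formulas. Write $F\equiv_{q+1}F'$ if each subset of either forest can be
answered by a subset of the other so that the resulting $(k+1)$-marked forests
are $\equiv_q$-equivalent. By induction on $q$, the relation $\equiv_q$ is an
equivalence with finitely many classes for each $k$, and equivalent forests
agree on all formulas of quantifier depth $\le q$. Let $\equiv$ be $\equiv_q$
on unmarked forests, where $q$ is the depth of $\varphi$ in this language. Then
(a) holds. We prove (b) and (c) for marked forests, by induction on $q$ for all
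$k$ at once.

In (b), the two new roots are to carry the same marks. The atomic facts about
$F+G$ are determined by those about $F$ and $G$. The atomic facts about
$\bullet/F$ are determined by those about $F$ and by the marks of the root.
This settles $q=0$. For the induction step, answer a subset of $F+G$ by keeping
its part in $G$ and answering its part in $F$ within $F'$, and symmetrically.
For $\bullet/F$ do the same, with the root in place of $G$.

In (c), we find a threshold $N(q,k)$ that works for all $k$-marked trees $T$.
One can take $N(0,k)=1$. Let $N'=N(q,k+1)$, let $\tau$ be the number of
$\equiv_q$-classes of $(k+1)$-marked forests, and put $N=N(q+1,k):=\tau N'$. A
subset of $N\cdot T$ turns the $N$ components into $(k+1)$-marked trees, of
which some $N'$ are $\equiv_q$-equivalent; answer by duplicating one of these.
A subset of $(N+1)\cdot T$ makes some $N'+1$ components equivalent; answer by
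deleting one of these. In both cases the two $(k+1)$-marked forests are
$\equiv_q$-equivalent, by (b) and the choice of $N'$. Hence
$N\cdot T\equiv_{q+1}(N+1)\cdot T$. \qed

\end{document}
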